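\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Metrics with $\Ric_2>0$ on the nontrivial $S^3$-bundle over $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nontrivial $S^3$-bundle over $S^2$ admits a metric with positive second intermediate Ricci curvature. In fact, $3\sec(u,w_1)+\sec(u,w_2)>0$ for every orthonormal triple. The projection onto the round $S^2$ is a Riemannian submersion. We do not decide whether this manifold admits positive sectional curvature.
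\end{abstract}

\maketitle

\section{Introduction and Background}

There are two linear $S^3$-bundles over $S^2$. Much is known about the curvature of the trivial one. Wilking gave it almost positive curvature in~\cite{W}. Following the work of Brendle and Hung on $S^2\times S^2$~\cite{BH}, positively curved metrics on it were constructed in~\cite{GFL} and~\cite{O}. These constructions start from a deformation along a diagonal action of $S^3$, and the $5$-manifolds they treat are covered by $S^2\times S^3$. The nontrivial bundle is not spin, and we are not aware of any positively curved metric on it.

A Riemannian manifold has $\Ric_k>0$ if $\sum_{i=1}^k\sec(u,w_i)>0$ for all orthonormal $u,w_1,\dots,w_k$. Thus $\Ric_1>0$ means positive sectional curvature, and $\Ric_2>0$ is the next condition in the scale; see~\cite{DGM} and~\cite{DDGR} for examples. The nontrivial bundle is a quotient of $S^3\times S^3$ by a circle, and the quotient of the product metric has $\Ric_3>0$. We know of no better result in the literature. Our main result is:

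\begin{theorem}\label{main}
The n\-on\-trivial $S^3$-bundle over $S^2$ admits a metric such that
\begin{equation}\label{third}
\sec(u,w_1)+\tfrac13\sec(u,w_2)>0
\end{equation}
for all orthonormal $u,w_1,w_2$. In particular, it admits a metric with $\Ric_2>0$. The projection onto the unit sphere $S^2$ is a Riemannian submersion, and a circle acts freely by isometries.
\end{theorem}

To obtain $\Ric_2>0$ from~\eqref{third}, exchange $w_1$ with $w_2$ and add. The theorem falls short of positive sectional curvature, and we do not claim that our metric is nonnegatively curved. The closest earlier result is in~\cite{CGLPS}, where a submersion metric with $\Ric_2>0$ is constructed on the nontrivial $S^2$-bundle over the round $S^2$. That $4$-manifold is the quotient of ours by the circle action.

Our metrics have small fibers. In this regime, curvature is governed by a quantity involving the curvature of a connection, its first derivative, and the second derivative of the fiber metrics. For connection metrics, this quantity is due to Strake and Walschap~\cite{SW} and to Chaves, Derdzi\'nski and Rigas~\cite{CDR}. Tapp~\cite{T1} added the term coming from the fiber metrics, and proved that strict positivity yields a positively curved sphere bundle. We use the form which the quantity takes over a surface, as in~\cite{T2}. For~\eqref{third}, only certain sums of two of its values need to be positive. We arrange this by perturbing a split connection with a holomorphic section of the line bundle of degree one.

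In Section~2, we prove the version of Tapp's criterion that we need. The connection and the fiber metrics are constructed in Section~3, and the criterion is verified for them in Section~4. Section~5 treats fibers of higher dimension.

\section{Metrics with small fibers}

Let $E$ be a Euclidean vector bundle of rank at least $3$ over the unit sphere $S^2$, and let $M$ be its unit sphere bundle. The vertical space at $x\in M$ is the orthogonal complement $x^\perp$ of $x$ in its fiber. Let $D$ be a metric connection in $E$. Set $\Omega=R^D(e_1,e_2)$, where $\{e_1,e_2\}$ is an oriented orthonormal basis of $TS^2$. Finally, let $\phi$ be a smooth field of quadratic forms on the vertical spaces.

For small $\rho>0$, define a metric $g_\rho$ on $M$ as follows. The horizontal spaces of $D$ are orthogonal to the fibers and carry the metric of $S^2$. A vertical vector $v$ has squared length
$$\rho^2\left(|v|^2-\tfrac12\rho^2\phi(v)\right).$$

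\begin{definition}
A plane in $T_xM$ is \emph{mixed} if it is spanned by a horizontal vector and a vertical vector. Let $X\in TS^2$ and $v\in x^\perp$ be unit vectors corresponding to such a plane, $\sigma$. Let $x(t)$ and $v(t)$ be the $D$-parallel extensions of $x$ and $v$ along the geodesic with initial velocity $X$. Set
$$a(t)=\lb\Omega x(t),v(t)\rb,\qquad f(t)=\phi_{x(t)}(v(t)),$$
and define
$$Q(\sigma)=Q(X,v)=a(0)^2-a'(0)^2+f''(0).$$
\end{definition}

To compare planes for different values of $\rho$, we identify $(T_xM,g_\rho)$ isometrically with $TS^2\oplus x^\perp$. On $x^\perp$, the identification is the positive square root of the operator representing the fiber metric.

\begin{lem}\label{limit}
Let $\rho_i\to0$, and let $\sigma_i$ be planes converging to $\sigma$. Then
$$\liminf_{i\to\infty}\ \rho_i^{-2}\sec_{g_{\rho_i}}(\sigma_i)$$
equals $+\infty$ if $\sigma$ is not mixed, and is at least $\frac14Q(\sigma)$ if $\sigma$ is mixed.
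\end{lem}

\begin{proof}
Let $X,Y$ be horizontal and $U,V$ be vertical, all four being $g_\rho$-orthonormal. Let $v$ be the Euclidean unit vector in the direction of $V$, and form $a$ and $f$ from $X$ and $v$. Regard the curvature of $g_\rho$ as a symmetric form, $\RR$, on bivectors. We claim that, uniformly on $M$,
\begin{align*}
\RR(X\wedge Y,X\wedge Y)&=1+O(\rho^2),\\
\RR(U\wedge V,U\wedge V)&=\rho^{-2}+O(1),\\
\RR(X\wedge V,X\wedge V)&=\tfrac14\rho^2(a^2+f'')+O(\rho^4),\\
|\RR(X\wedge Y,X\wedge V)|&=\tfrac12\rho|a'|+O(\rho^3).
\end{align*}
We also claim that components with exactly two vertical entries are $O(1)$, and that those with exactly three are $O(\rho)$.

These claims follow from O'Neill's formulas~\cite[9.28]{B}. We have $A_XY=\pm\frac12\Omega x$, so $|A|=O(\rho)$. The holonomy of $D$ preserves the round metrics on the fibers, so $|T|=O(\rho^2)$. The covariant derivatives of $A$ and $T$ in the formulas have these same orders in horizontal directions, and lose one power of $\rho$ in vertical directions. This gives every claim except the leading terms in the third and fourth lines.

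In the fourth line, the leading term is the vertical part of the derivative of $A_XY$ in the direction $X$. Up to an error of order $|A||T|$, this is $\pm\frac12(D_X\Omega)x$. Its inner product with $V$ is $\pm\frac12\rho a'+O(\rho^3)$.

For the third line, note that $v(t)$ is a Jacobi field along the horizontal geodesic $x(t)$. Therefore, with all norms and derivatives taken in $g_\rho$,
$$\RR(X\wedge v,X\wedge v)=-\tfrac12\left(|v|^2\right)''+|A_Xv|^2+|T_vX|^2
=\tfrac14\rho^4f''+\tfrac14\rho^4a^2+O(\rho^6).$$
Dividing by the squared length of $v$ finishes the proof of the claims.

Now take any plane, and diagonalize on it the squared length of the horizontal component. This gives an orthonormal basis of the form
$$c_1X+s_1U,\qquad s_2Y+c_2V,$$
with $X,Y,U,V$ as above, $c_j^2+s_j^2=1$ and $|c_1|\geq|s_2|$. The unit bivector of the plane is
$$\alpha\,X\wedge Y+\beta\,U\wedge V+\gamma\,X\wedge V+\delta\,U\wedge Y,$$
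where $\alpha=c_1s_2$, $\beta=s_1c_2$, $\gamma=c_1c_2$ and $\delta=s_1s_2$. Notice that $\delta^2\leq|\gamma\delta|=|\alpha\beta|$.

Expand the curvature of this bivector using the claims. Apart from the four leading terms, all terms are bounded by a constant multiple of
$$\rho\alpha^2+\beta^2+|\alpha\beta|+\rho|\beta|+\rho^3.$$
This in turn is bounded by a constant multiple of $\rho(\alpha^2+\rho^{-2}\beta^2)+\rho^3$. Hence the sectional curvature of the plane is at least
$$(1-C\rho)\left(\alpha^2+\rho^{-2}\beta^2\right)-\rho|\alpha||a'|+\tfrac14\rho^2\gamma^2(a^2+f'')-C\rho^3.$$

Suppose that $\rho_i^{-2}\sec(\sigma_i)$ is bounded above along a subsequence. Then $\alpha=O(\rho_i)$ and $\beta=O(\rho_i^2)$ along it. Thus $\delta\to0$ and $\gamma^2\to1$, so $\sigma$ is the mixed plane spanned by the limits of $X$ and $V$. Since
$$(1-C\rho)\alpha^2-\rho|\alpha||a'|\geq-\frac{\rho^2a'^2}{4(1-C\rho)},$$
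the lower limit is at least $\frac14(a^2+f''-a'^2)=\frac14Q(\sigma)$.
\end{proof}

\begin{prop}\label{criterion}
Let $k\geq2$ and $\theta_1,\dots,\theta_k>0$. Assume the following at every $x\in M$.
\begin{enumerate}
\item $\sum_j\theta_jQ(X,v_j)>0$ for every unit vector $X$ and all orthonormal $v_1,\dots,v_k\in x^\perp$.
\item If $k=2$, then $\sum_j\theta_jQ(X_j,v)>0$ for all orthonormal $X_1,X_2$ and every unit vector $v\in x^\perp$.
\end{enumerate}
Then, for all sufficiently small $\rho$, the metric $g_\rho$ satisfies $\sum_j\theta_j\sec(u,w_j)>0$ for all orthonormal $u,w_1,\dots,w_k$.
\end{prop}

\begin{proof}
Otherwise there are $\rho_i\to0$ and orthonormal frames for which the sum is nonpositive. We may assume that the frames converge to a frame $u,w_1,\dots,w_k$. By Lemma~\ref{limit}, each plane $u\wedge w_j$ is mixed, and $\sum_j\theta_jQ(u\wedge w_j)\leq0$.

A vector which is neither horizontal nor vertical lies in only one mixed plane. Since $k\geq2$, the vector $u$ is horizontal or vertical. In the first case every $w_j$ is vertical, which contradicts (1). In the second case every $w_j$ is horizontal, so $k=2$, which contradicts (2).
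\end{proof}

\section{A connection in $L^2\oplus L^{-1}$}

Regard $TS^2$ as a Hermitian line bundle. Its curvature, evaluated on $(e_1,e_2)$, is multiplication by $-i$. Let $L$ be its square root, with the induced metric and connection, so that $L$ has degree $1$ and curvature $-i/2$. Define
$$E=L^2\oplus L^{-1},$$
and let $\nabla$ denote the direct sum connection. Since $c_1(E)=1$, we have $w_2(E)\neq0$. So the unit sphere bundle, $M$, is the nontrivial $S^3$-bundle over $S^2$.

The curvature of $\nabla$ is the parallel endomorphism
\begin{equation}\label{J}
J=\begin{pmatrix}-i&0\\0&i/2\end{pmatrix}=-\tfrac34\left(K+\tfrac13I\right),
\quad\text{where }K=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\ I=\begin{pmatrix}i&0\\0&i\end{pmatrix}.
\end{equation}
For $c\in\operatorname{Hom}(L^{-1},L^2)=TS^2\otimes L$, set
$$N(c)=\begin{pmatrix}0&c\\-\bar c&0\end{pmatrix}.$$
Then $[N(c),J]=N(\frac32ic)$. If $|c|=1$, then $K$, $N(c)$ and $N(ic)$ are anticommuting orthogonal complex structures. Hence $\{Kx,N(c)x,N(ic)x\}$ is an orthonormal basis of $x^\perp$ for every $x\in M$.

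Let $r$ denote the distance from the north pole, and let $z=\cos r$ be the height function. The bundle $L=\mathcal O(1)$ has a holomorphic section $\psi$ with $|\psi|=\cos(r/2)$. Being holomorphic means that $\nabla_{iX}\psi=i\nabla_X\psi$. It follows that $|\nabla_X\psi|$ is the same for all unit vectors $X$ at a point, and equals the length of the gradient of $|\psi|$. Thus
\begin{equation}\label{psi}
|\psi|^2=\frac{1+z}{2},\qquad|\nabla_X\psi|^2=\frac{1-z}{8}\quad\text{for }|X|=1.
\end{equation}

For $\eps>0$, define a metric connection in $E$ by
$$D=\nabla+\eps B,\qquad B_X=N\left(-\tfrac23i\,X\otimes\psi\right).$$
The factor $-\frac23i$ is chosen so that $[B_X,J]=N(X\otimes\psi)$. For a constant $\lambda$, to be chosen later, define
\begin{equation}\label{phi}
\phi_x(v)=\lb Jx,v\rb^2+\eps^2\lambda z|v|^2.
\end{equation}
To a mixed plane given by unit vectors $X$ and $v\in x^\perp$, we attach three numbers:
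$$\ell_0=\lb Jx,v\rb,\qquad\ell_1=\lb N(X\otimes\psi)x,v\rb,\qquad\ell_2=\lb N(X\otimes\nabla_X\psi)x,v\rb.$$

\begin{lem}\label{expand}
There is a constant $C$ such that, for all small $\eps$ and all mixed planes,
$$Q\geq\tfrac12(\ell_0+\eps\ell_2)^2+\eps^2\left(\ell_1^2-\ell_2^2-\lambda z\right)-C\eps^3.$$
\end{lem}

\begin{proof}
Since $\psi$ is holomorphic, $iX\otimes\nabla_X\psi-X\otimes\nabla_{iX}\psi=0$. This says that $d^\nabla B=0$, so
$$\Omega=J+\eps^2[B_{e_1},B_{e_2}].$$
Along a geodesic with unit velocity $X$, we have
$$D_XJ=\eps N(X\otimes\psi),\qquad D_XD_XJ=\eps N(X\otimes\nabla_X\psi)+O(\eps^2).$$
Evaluating on the $D$-parallel fields $x(t)$ and $v(t)$ gives
$$\ell_0'=\eps\ell_1,\quad\ell_0''=\eps\ell_2+O(\eps^2),\quad a=\ell_0+O(\eps^2),\quad a'=\eps\ell_1+O(\eps^2).$$
Also $f=\ell_0^2+\eps^2\lambda z$, and $z''=-z$ along unit-speed geodesics. Therefore
$$f''=2\eps^2\ell_1^2+2\eps\ell_0\ell_2-\eps^2\lambda z+O(\eps^2|\ell_0|).$$
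Combining these formulas,
$$Q=(\ell_0+\eps\ell_2)^2+\eps^2\left(\ell_1^2-\ell_2^2-\lambda z\right)+O\left(\eps^2|\ell_0|+\eps^3\right).$$
Finally, $|\ell_0|\leq|\ell_0+\eps\ell_2|+O(\eps)$, so the error term is bounded by $\frac12(\ell_0+\eps\ell_2)^2+C\eps^3$.
\end{proof}

\section{Verifying the inequality}

Call two mixed planes at $x$ \emph{adjacent} if they have one of the following forms:
\begin{enumerate}
\item[(I)] $(X,v)$ and $(X,w)$, with $v\perp w$;
\item[(II)] $(X,v)$ and $(iX,v)$.
\end{enumerate}
These are the pairs which occur in Proposition~\ref{criterion} when $k=2$. We mark with a tilde the quantities belonging to the second plane of a pair.

\begin{lem}\label{gain}
If two adjacent planes satisfy $\ell_0=\tilde\ell_0=0$, then
$$\ell_1^2+\tilde\ell_1^{\,2}\geq\tfrac89|\psi|^2.$$
\end{lem}

\begin{proof}
Write $X\otimes\psi=|\psi|c$ with $|c|=1$.

In case (I), the vectors $v$ and $w$ span the orthogonal complement of $Jx$ in $x^\perp$. By~\eqref{J}, the vector $Jx$ is parallel to $Kx+\frac13Ix$. Both $Kx$ and $Ix$ have unit length, so the sine of the angle between the lines through $Jx$ and $Kx$ is at most $\frac13$. Since $N(c)x\perp Kx$, it follows that
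\begin{equation}\label{angle}
|\lb N(c)x,Jx\rb|\leq\tfrac13|Jx|.
\end{equation}
Thus the projection of the unit vector $N(c)x$ onto $\operatorname{span}\{v,w\}$ has squared length at least $\frac89$.

In case (II), the equation $\ell_0=0$ gives $|\lb Kx,v\rb|=\frac13|\lb Ix,v\rb|\leq\frac13$. Hence
$$\lb N(c)x,v\rb^2+\lb N(ic)x,v\rb^2=1-\lb Kx,v\rb^2\geq\tfrac89.\qedhere$$
\end{proof}

\begin{prop}\label{positive}
Let $\lambda=\frac{59}{288}$. For all sufficiently small $\eps>0$, every pair of adjacent planes satisfies $Q+\frac13\tilde Q>0$.
\end{prop}

\begin{proof}
We first estimate the terms of Lemma~\ref{expand} which involve $\ell_2$. We claim that
\begin{equation}\label{loss}
\tfrac12(\ell_0+\eps\ell_2)^2+\tfrac16(\tilde\ell_0+\eps\tilde\ell_2)^2-\eps^2\left(\ell_2^2+\tfrac13\tilde\ell_2^{\,2}\right)\geq-\eps^2|\nabla_X\psi|^2.
\end{equation}
In case (I), the numbers $\ell_2$ and $\tilde\ell_2$ are two orthogonal components of a vector of length $|\nabla_X\psi|$, and the claim follows. In case (II), we have $iX\otimes\nabla_{iX}\psi=-X\otimes\nabla_X\psi$, so $\tilde\ell_0=\ell_0$ and $\tilde\ell_2=-\ell_2$. The minimum over $\ell_0$ of the first two terms of~\eqref{loss} is then $\frac12\eps^2\ell_2^2$. So the left side is at least $-\frac56\eps^2\ell_2^2$, which proves the claim.

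Lemma~\ref{expand} and~\eqref{loss} give
\begin{equation}\label{sum}
\eps^{-2}\left(Q+\tfrac13\tilde Q\right)\geq\tfrac13\left(\ell_1^2+\tilde\ell_1^{\,2}\right)-|\nabla_X\psi|^2-\tfrac43\lambda z-\tfrac43C\eps.
\end{equation}

Suppose that $Q+\frac13\tilde Q\leq0$ for a sequence of adjacent pairs, with $\eps\to0$. By Lemma~\ref{expand}, $\ell_0$ and $\tilde\ell_0$ are $O(\eps)$. So a subsequence converges to an adjacent pair with $\ell_0=\tilde\ell_0=0$. By Lemma~\ref{gain} and~\eqref{psi}, the right side of~\eqref{sum} converges to a number which is at least
$$\frac{4}{27}(1+z)-\frac18(1-z)-\frac{59}{216}z=\frac{5}{216}.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps$ as in Proposition~\ref{positive}. By Proposition~\ref{criterion}, with $k=2$ and $(\theta_1,\theta_2)=(1,\frac13)$, the metric $g_\rho$ satisfies~\eqref{third} for small $\rho$. The projection onto $S^2$ is a Riemannian submersion by construction. Multiplication by unit complex numbers commutes with $J$ and $B$, so it preserves $D$ and $\phi$. It therefore defines a free isometric circle action on $M$.
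\end{proof}

By O'Neill's formula, condition~\eqref{third} passes to the base of a Riemannian submersion. The quotient of $M$ by the circle is the projectivization of $E$, which is the nontrivial $S^2$-bundle over $S^2$. Thus:

\begin{cor}
Condition~\eqref{third} holds on $M/\mathbb Z_m$ for every $m\geq1$, and on $M/S^1\cong\CP^2\#\overline{\CP}{}^2$.
\end{cor}

As noted in the introduction, the existence of a metric with $\Ric_2>0$ on the last space is due to~\cite{CGLPS}.

\section{Fibers of higher dimension}

For odd $n$, the nontrivial $S^n$-bundle over $S^2$ is a circle quotient of $S^3\times S^n$, and the quotient of the product metric has $\Ric_n>0$. The construction above lowers this index by one for half of these dimensions.

\begin{prop}
If $n\equiv3\pmod4$, then the nontrivial $S^n$-bundle over $S^2$ admits a metric with $\Ric_{n-1}>0$.
\end{prop}

\begin{proof}
By Theorem~\ref{main}, we may assume that $n=4j+3$ with $j\geq1$. Add $j$ copies of $L\oplus L^{-1}$ to $E$. This does not change $w_2$. Write a unit vector as $x=(x_0,x')$, with $x_0\in L^2\oplus L^{-1}$.

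On each new summand, the curvature of the direct sum connection is $J=-\frac12K$. There we set $B_X=N(-iX)$, where $X\in TS^2=\operatorname{Hom}(L^{-1},L)$. On these summands $B$ is parallel, $[B_X,J]=N(X)$, and $\lb N(X)x',Jx'\rb=0$. Replace~\eqref{phi} with
$$\phi_x(v)=\lb Jx,v\rb^2+\eps^2\lambda z|x_0|^2|v|^2.$$
The function $|x_0|$ is invariant under $D$-parallel transport. Hence Lemma~\ref{expand} holds, with the same proof, after replacing $\lambda z$ with $\lambda z|x_0|^2$ and setting
$$\ell_1=\lb[B_X,J]x,v\rb,\qquad\ell_2=\lb N(X\otimes\nabla_X\psi)x_0,v\rb.$$

We apply Proposition~\ref{criterion} with $k=n-1$ and all $\theta_j=1$. Since $k>2$, only hypothesis (1) is needed. If it fails for a sequence $\eps\to0$, then, as in the proof of Proposition~\ref{positive}, the vectors $v_1,\dots,v_{n-1}$ subconverge to an orthonormal basis of $\{x,Jx\}^\perp$. Summing over this basis, we obtain
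$$\sum\left(\ell_1^2-\ell_2^2\right)-(n-1)\lambda z|x_0|^2\leq0.$$
On the other hand, \eqref{angle} and $|Jx|\geq|Jx_0|$ give
$$\sum\ell_1^2\geq\tfrac89|\psi|^2|x_0|^2+|x'|^2,\qquad\text{while}\qquad\sum\ell_2^2\leq|\nabla_X\psi|^2|x_0|^2.$$
Choose $\lambda$ so that $(n-1)\lambda=\frac49+\frac18$. By~\eqref{psi}, the left side of the previous inequality is then at least $\frac{23}{72}|x_0|^2+|x'|^2>0$, which is a contradiction.
\end{proof}

\end{document}
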